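\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Friendship $r$-hypergraphs with $n^{r-o(1)}$ hyperedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
In a \emph{friendship $r$-hypergraph}, each set $R$ of $r$ vertices has exactly one \emph{friend}, a vertex outside $R$ that forms a hyperedge with every $r-1$ members of $R$. Such a hypergraph on $n$ vertices is known to have $o(n^r)$ hyperedges.

We prove that the exponent in this bound cannot be lowered: for every $r\ge3$ and every sufficiently large $n$, there is a friendship $r$-hypergraph on $n$ vertices with $n^re^{-O(\sqrt{\log n})}$ hyperedges.

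We also prove that any finite $r$-uniform hypergraph in which no $r$-set has two friends is an induced subhypergraph of non-universal friendship $r$-hypergraphs of all large orders. These can be chosen to have $n^{\alpha+o(1)}$ hyperedges for any $\alpha\in[r-1,r]$.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the Friendship Theorem of Erd\H{o}s, R\'enyi and S\'os \cite{ERS}, a finite graph in which any two vertices have exactly one common neighbour has a vertex joined to all the others. This paper shows that, in every higher uniformity, the corresponding condition forces no comparable structure.

Let $\calH$ be an $r$-uniform hypergraph and let $R$ be a set of $r$ vertices. A vertex $w\notin R$ is a \emph{friend} of $R$ if $(R\setminus\{v\})\cup\{w\}$ is a hyperedge for each $v\in R$. We call $\calH$ a \emph{friendship $r$-hypergraph} if every $r$-set has exactly one friend, and a \emph{partial friendship $r$-hypergraph} if every $r$-set has at most one. All hypergraphs here are finite.

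Friendship hypergraphs were introduced by S\'os \cite{Sos} for $r=3$ and by J{\o}rgensen and Sillasen \cite{JS} in general. The basic examples are the \emph{universal} ones, which consist of an $S(r-1,r,n-1)$ Steiner system, one further vertex $u$, and all $r$-sets containing $u$. By a theorem of Keevash \cite{Kee}, they exist for all large $n$ that satisfy the relevant divisibility conditions. For $r=3$ these conditions say that $n\equiv2,4\pmod 6$.

S\'os asked for a description of all friendship $3$-hypergraphs, and few non-universal examples have been found. Hartke and Vandenbussche \cite{HV} discovered the first, of orders $8$, $16$ and $32$, using integer programming. Li, van Rees, Seo and Singhi \cite{LRSS} ruled out the orders $11$ and $12$. J{\o}rgensen and Sillasen \cite{JS} built an infinite family on the vertices of hypercubes, with $\Theta(n^{\log_26})$ hyperedges, where $\log_2 6\approx2.585$. They also gave a non-universal friendship $4$-hypergraph on nine vertices. To our knowledge, no infinite non-universal family was known for any $r\ge4$.

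The known general bounds leave far more room than these examples occupy. Gunderson, Morrison and Semeraro \cite{GMS} showed that a friendship $r$-hypergraph $\calH$ on $n$ vertices, with $r\ge3$, satisfies
\begin{equation}\label{eq:known}
\frac{r+1}{r}\binom{n-1}{r-1}\le |E(\calH)|=o(n^r).
\end{equation}
The lower bound, due to Li and van Rees \cite{LvR} when $r=3$, is attained exactly by the universal hypergraphs. The upper bound, credited in \cite{GMS} to Allen, follows from the hypergraph removal lemma. Our first result shows that it has the correct exponent.

\begin{thm}\label{thm:dense}
For every $r\ge3$ there is a constant $C$ such that, for all sufficiently large $n$, there is a friendship $r$-hypergraph $\calH$ on $n$ vertices with
\[
|E(\calH)|\ge n^re^{-C\sqrt{\log n}}.
\]
Moreover, there are at least $2^{n^re^{-C\sqrt{\log n}}}$ pairwise non-isomorphic such hypergraphs.
\end{thm}

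In particular, the existence of a friendship $r$-hypergraph imposes no divisibility condition on a large order $n$.

Every subhypergraph of a friendship $r$-hypergraph is a partial friendship $r$-hypergraph. Our second result shows that this is the only local restriction, and that every exponent permitted by \eqref{eq:known} occurs.

\begin{thm}\label{thm:embed}
Let $r\ge3$, let $\calF$ be a partial friendship $r$-hypergraph and let $\alpha\in[r-1,r]$. For all sufficiently large $n$, there is a non-universal friendship $r$-hypergraph on $n$ vertices that has $n^{\alpha+o(1)}$ hyperedges and contains $\calF$ as an induced subhypergraph.
\end{thm}

Thus the problem of S\'os has no solution resembling the Friendship Theorem. It was also asked in \cite{GMS} by how much a non-universal friendship $r$-hypergraph must exceed a universal one in size. The case $\alpha=r-1$ shows that the ratio can be as small as $n^{o(1)}$.

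Both theorems come from one completion theorem, which is stated and proved in Section~\ref{sec:complete}. Its proof does not use the existence of designs. In Section~\ref{sec:examples} we apply it to a sphere construction in the style of Behrend \cite{Beh}, Ruzsa and Szemer\'edi \cite{RS}, and Gowers and Janzer \cite{GJ}, and deduce Theorems~\ref{thm:dense} and~\ref{thm:embed}. Section~\ref{sec:open} lists some questions that remain.

\section{Completions}\label{sec:complete}

Fix $r\ge3$. A \emph{partial transversal} of a family of disjoint sets is a subset of their union that meets each of them at most once. It is a \emph{transversal} if it meets all of them. The following consequence of $r\ge3$ will be used often: if $w$ is a friend of $R$, then any two vertices of $R\cup\{w\}$ lie together in one of the $r$ hyperedges $(R\setminus\{v\})\cup\{w\}$.

Three tools are needed. The first was deduced by Anbalagan, Huang, Lovett, Norin, Vetta and Wu from a theorem of Haight \cite{Hai} on sumsets. In a digraph, we say that $u$ \emph{dominates} $v$ if there is an arc from $u$ to $v$. Loops count as cycles of length one.

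\begin{thm}[Anbalagan et al.\ \cite{AHL}]\label{thm:digraph}
For every positive integer $s$ there is a finite digraph with no directed cycle of length at most $s$, in which every set of at most $s$ vertices is dominated by a single vertex.
\end{thm}

The second tool is a partite version of a friendship hypergraph, in which the hyperedges missing one of the parts can be chosen with some freedom.

\begin{lem}\label{lem:unit}
Let $G_0,\dots,G_r$ be finite abelian groups and let $X_0,\dots,X_r$ be disjoint sets, where $X_j$ is a copy of $\prod_{e\ne j}G_e$. Consider a hypergraph whose hyperedges are partial transversals of size $r$, and suppose that
\begin{itemize}
\item[(i)] for $e\ne0$, a partial transversal missing only $X_e$ is a hyperedge if and only if its $G_e$-coordinates sum to zero;
\item[(ii)] given a transversal of $X_1,\dots,X_r$ and one of its members, exactly one choice of the $G_0$-coordinate of that member makes it a hyperedge.
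\end{itemize}
Then every partial transversal of size $r$ has exactly one friend, and the number of hyperedges is $(r+1)|X_1|\cdots|X_r|/|G_0|$.
\end{lem}

\begin{proof}
A friend of a partial transversal missing $X_j$ must lie in $X_j$. For each $e\notin\{0,j\}$, the required hyperedge missing $X_e$ is present for exactly one value of the friend's $G_e$-coordinate. If $j\ne0$, the remaining hyperedge is then present for exactly one value of its $G_0$-coordinate. This proves the first assertion. It follows that each hyperedge lies in exactly one copy of $K_{r+1}^r$. Each such copy has one hyperedge missing $X_0$, and there are $|X_1|\cdots|X_r|/|G_0|$ of those.
\end{proof}

The third tool is proved by a switching argument of the kind used by Daykin and H\"aggkvist \cite{DH} for perfect matchings.

\begin{lem}\label{lem:array}
Let $F$ be a finite abelian group, let $\emptyset\neq\Omega\subseteq F$ with $|F|>4r^2|\Omega|$, and let $\mu$ be a positive integer. Let $T$ be an array with $r$ columns and entries in $F$, in which no column contains an element more than $\mu/2$ times. Then rows can be added to $T$ so that every column contains every element exactly $\mu$ times and no added row has its sum in $\Omega$.
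\end{lem}

\begin{proof}
The number of rows to be added is some $N\ge\mu|F|/2$. Call an added row \emph{bad} if its sum is in $\Omega$. Among the extensions with the correct columns, take one with the fewest bad rows, and suppose that $\rho_1$ is bad. Choose added rows $\rho_2,\dots,\rho_r$ independently and uniformly at random. For $j\in[r]$, let $\rho_j'$ be the row whose $i$th entry is the $i$th entry of $\rho_{i+j}$, with indices modulo $r$.

Each $\rho_j'$ uses exactly one entry of $\rho_2$, so its sum is in $\Omega$ with probability at most $|\Omega|\mu/N\le2|\Omega|/|F|$. The probability that $\rho_1,\dots,\rho_r$ are not $r$ different rows of the array is at most $\binom r2/N\le r^2/|F|$. Hence, for some choice, they are different and no $\rho_j'$ has its sum in $\Omega$. Replacing them by $\rho_1',\dots,\rho_r'$ preserves the columns and reduces the number of bad rows, a contradiction.
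\end{proof}

We now describe the hypergraphs that will be completed. Define constants, depending only on $r$, by
\begin{gather*}
c=3+\binom r2+r^3(r+2),\qquad d=1+c(r+1),\qquad f=r(c+1),\\
b=r(d+f),\qquad L=rfb,\qquad k_0=d+L+(r-1)(L-d).
\end{gather*}
For a large real number $p$, let $p_1<\dots<p_L$ be the first $L$ primes greater than $p$. Each is $(1+o(1))p$. For $k\ge k_0$, let
\[
B=B(p,k)=\Z_{q_1}\times\dots\times\Z_{q_k},
\]
where the sequence $q_1,\dots,q_k$ consists, in this order, of
\begin{itemize}
\item $p_1,\dots,p_d$, in the \emph{name positions};
\item $p_1,\dots,p_L$, in the \emph{label positions};
\item $r-1$ copies of $p_{d+1},\dots,p_L$;
\item $k-k_0$ copies of $p_1$, in the \emph{spare positions}.
\end{itemize}
The coordinates of $x\in B$ are its \emph{digits}. Its restrictions to the name and label positions are its \emph{name} and its \emph{label}. Let $F=\Z_{p_1}\times\dots\times\Z_{p_L}$ be the group of labels, and put
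\begin{equation}\label{eq:sizes}
Q=|F|,\quad \kappa=p_1\cdots p_d,\quad \nu=Q/\kappa,\quad M=p_1^{k-k_0},\quad\text{so that}\quad |B|=Q^2\nu^{r-2}M.
\end{equation}

Let $U$ be a finite set. Suppose that we are given a family $\calR\subseteq\binom Ur$ and sets $D_l(u,u')\subseteq\Z_{q_l}$, for $l\in[k]$ and distinct $u,u'\in U$. An $r$-set $\{(u_1,x^1),\dots,(u_r,x^r)\}\subseteq U\times B$ is \emph{admissible} if $\{u_1,\dots,u_r\}\in\calR$ and, for every $l\in[k]$,
\begin{equation}\label{eq:adm}
x^j_l-x^i_l\in D_l(u_i,u_j)\qquad\text{for all }i\ne j.
\end{equation}
An $r$-uniform hypergraph on $U\times B$ is a \emph{seed} if, for some choice of $\calR$ and the sets $D_l(u,u')$, every hyperedge is admissible, every admissible set has exactly one friend, and no other $r$-set has a friend.

\begin{thm}\label{thm:complete}
Let $r\ge3$, let $k\ge k_0$ and let $U$ be a finite set. Let $n$ be sufficiently large in terms of $r$, $k$ and $|U|$, and define $p$ by
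\[
n=\bigl(|U|+(r+1)f+\tfrac14\bigr)p^k.
\]
Then every seed $\calP$ on $U\times B(p,k)$ is an induced subhypergraph of a friendship $r$-hypergraph $\calH$ on exactly $n$ vertices with
\[
|E(\calH)|=|E(\calP)|+O\bigl(n^{r-1+k_0/k}\bigr).
\]
\end{thm}

In the theorem and the rest of this section, implied constants depend only on $r$, $k$ and $|U|$.

The plan is as follows. To provide friends for transversals of disjoint sets $A_1,\dots,A_r$, we take further sets $Z,Y_1,\dots,Y_r$. For each $i$, we place a hypergraph from Lemma~\ref{lem:unit} on $Y_i$, $Z$ and the sets $A_j$ with $j\ne i$. This can be done so that precisely the transversals we want acquire a friend in $Z$, but it is safe only if $A_1\cup\dots\cup A_r$ contains no hyperedge. The difficulty is that sets containing vertices of $Z$ or $Y_i$ need friends too. To make the process close up, we write a description of $A_1,\dots,A_r$ into the names of these vertices. The fact that an $r$-set still needs a friend is then witnessed by only $c$ of its positions, and a name is long enough to record the digits in $c$ positions.

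\subsection{Frames}

Let $\Gamma$ be a digraph given by Theorem~\ref{thm:digraph} with $s=r+1$, and call its vertices \emph{colours}. Let $\Pi$ be a set of size $(r+1)f$. The set of \emph{classes} is the disjoint union
\[
\calC=U\cup\Pi\cup\{*\}\cup\bigl(V(\Gamma)\times\{0,\dots,r\}\bigr).
\]
The classes in $\Pi$ are \emph{padding classes}. Those in the last set are \emph{special}, and the colour of a special class is its first entry.

A \emph{point} is a tuple $v=(\gamma;v_0,v_1,\dots,v_k)$ with $\gamma\in v_0\subseteq\calC$ and $(v_1,\dots,v_k)\in B$. Its class is $\gamma$, and $v_0$ is regarded as an additional digit, in position $0$, with $O(1)$ possible values. The vertices of $\calH$ will later be chosen from among the points.

A \emph{frame} $g$ consists of a set of positions $I=I(g)\subseteq\{0,\dots,k\}$ with $0\in I$ and $|I|\le c$, together with the following data for each $j\in[r]$: a class $\gamma_j$ and, for every $l\in I$, a value $a^j_l$ for the digit in position $l$ and a padding class $\pi^j_l$. We require that the $r$ tuples $(\gamma_j,(a^j_l)_{l\in I})$ are distinct, and that the classes $\pi^j_l$ are distinct from each other and from $\gamma_1,\dots,\gamma_r$. The \emph{header} of $g$ is this data with the values $a^j_l$ omitted.

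The $j$th \emph{side} $A_j(g)$ consists of
\begin{itemize}
\item the points $v$ of class $\gamma_j$ with $v_l=a^j_l$ for all $l\in I$, which form its \emph{core};
\item for each $l\in I$, the points $v$ of class $\pi^j_l$ for which $l$ is the least position in $I$ with $v_l\ne a^j_l$.
\end{itemize}
We say that this side \emph{uses} the classes $\gamma_j$ and $\pi^j_l$. The $r$ sides are pairwise disjoint. Within a class used by a side, membership of the side is a conjunction of conditions $v_l=a^j_l$ or $v_l\ne a^j_l$, at most one for each $l\in I$, and the header determines which conditions occur.

Each frame is given its own name, as follows. Digit $1$ encodes the header, for which there are $O(1)$ possibilities. The other $c(r+1)$ name positions are divided into $c$ \emph{blocks} of size $r+1$. If $l$ is the $s$th element of $I$, then the $s$th block encodes $(a^1_l,\dots,a^r_l)$, by an injection that depends only on $s$ and $l$. Such an injection exists because $(2p)^r\le p^{r+1}$. Unused blocks are zero.

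Choose a colour $\zeta(g)$ that dominates the colours of all special classes among $\gamma_1,\dots,\gamma_r$. Then choose a colour $\eta(g)$ that dominates these colours and also $\zeta(g)$. Both choices are to depend only on the header. For $i\in[r]$, define
\begin{align*}
Z(g)&=\{\text{points of class $(\zeta(g),0)$ whose name is that of }g\},\\
Y_i(g)&=\{\text{points of class $(\eta(g),i)$ whose name is that of }g\}.
\end{align*}
A point $w$ in one of these sets is called \emph{special}, and we write $g_w=g$. Points of special classes that lie in none of these sets, for any $g$, are now discarded, and are removed from all sides.

To each special point $w$ we attach $r$ disjoint sets $P_1(w),\dots,P_r(w)$. If $w\in Z(g)$, then $P_j(w)=A_j(g)$ for all $j$. If $w\in Y_i(g)$, the sets are the same except that $P_i(w)=Z(g)$. By construction,
\begin{equation}\label{eq:dom}
\text{the colour of $w$ dominates that of every special point in }P_1(w)\cup\dots\cup P_r(w).
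\end{equation}
An $r$-set $S$ of points is \emph{led} by a special point $w\in S$ if $S\setminus\{w\}$ is a partial transversal of $P_1(w),\dots,P_r(w)$. Since $\Gamma$ has no cycle of length one or two, a set has at most one leader. The led sets are exactly the partial transversals of size $r$ of the families
\begin{equation}\label{eq:family}
\{Y_i(g),Z(g)\}\cup\{A_j(g):j\ne i\}.
\end{equation}
Each led set arises from just one pair $(g,i)$. Indeed, the leader determines $g$. It also determines $i$ unless it lies in $Z(g)$, in which case $A_i(g)$ is the one side that the set misses.

An $r$-set of points with classes in $U$ is called admissible if it is admissible once position $0$ is ignored. An $r$-set of points is \emph{open} if it is neither admissible nor led. For an open set $R$, let $I(R)$ consist of the following positions.
\begin{itemize}
\item[(I1)] The positions $0$ and $1$.
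\item[(I2)] For each two points of $R$, the least position $l\ge1$ in which they differ, if there is one.
\item[(I3)] If the classes of the points of $R$ form a member of $\calR$, the least $l$ for which \eqref{eq:adm} fails.
\item[(I4)] For each special $w\in R$, each $v\in R\setminus\{w\}$, and each side of $g_w$ that uses the class of $v$ but does not contain $v$: the least position $l$ whose condition $v$ fails, together with the block that encodes the values of $g_w$ at $l$.
\end{itemize}
Then $|I(R)|\le2+\binom r2+1+r^3(r+2)=c$.

We use $I(R)$ to define a frame $g(R)$. By (I1) and (I2), the points of $R$ are distinguished by their classes and their digits in $I(R)$. List them as $v^1,\dots,v^r$ in lexicographic order of this data. Take $I=I(R)$, let $\gamma_j$ be the class of $v^j$, and let $a^j_l=v^j_l$. Finally, take the lexicographically first choice of distinct padding classes $\pi^j_l$ such that
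\begin{equation}\label{eq:fresh}
\text{no $\pi^j_l$ is one of $\gamma_1,\dots,\gamma_r$ or occurs in the header of $g_w$ for a special }w\in R.
\end{equation}
This is possible because at most $r+rf$ classes are forbidden, at most $rc$ are needed, and $|\Pi|=r+rf+rc$.

The set $R$ is a transversal of the sides of $g(R)$. Since $1\in I(R)$, the frame $g(R)$ depends only on $I(R)$, the classes of the points of $R$, and their digits in $I(R)$. A frame is \emph{active} if it equals $g(R)$ for some open set $R$ of points.

\begin{prop}\label{prop:safe}
If $g$ is active, then every $r$-subset of $A_1(g)\cup\dots\cup A_r(g)$ is open.
\end{prop}

\begin{proof}
Let $g=g(R)$ with $R=\{v^1,\dots,v^r\}$ as above. For $v\in A_j(g)$, write $v'=v^j$. If $v$ lies in a core, then $v$ and $v'$ have the same class and the same digits in $I(R)$. Let $S$ be an $r$-subset of the union of the sides.

Suppose that $S$ is admissible. Its points have distinct classes in $U$, so there is one in each core. The classes of $R$ therefore form a member of $\calR$. As $R$ is open, \eqref{eq:adm} fails for $R$ at the position given by (I3). It then fails for $S$ too, a contradiction.

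Suppose that $S$ is led by $w$. Being special, $w$ lies in a core. So $w'$ is special and has the same class as $w$, and by (I1) the frames $g_w$ and $g_{w'}$ have the same header. We claim that
\[
v\in S\cap P_j(w)\quad\text{implies}\quad v'\in P_j(w').
\]
The class of such a point $v$ is special or occurs in the header of $g_{w'}$. By \eqref{eq:fresh}, $v$ lies in a core of $g$. By \eqref{eq:dom}, its class is not that of $w$, so $v'\ne w'$.

If $P_j(w)=Z(g_w)$, then $v$ and $w$ have the same name. The name positions come first, so (I2) shows that $v'$ and $w'$ have the same name. As $v'$ has class $(\zeta(g_w),0)=(\zeta(g_{w'}),0)$, it lies in $Z(g_{w'})$.

Otherwise $P_j(w)=A_j(g_w)$, and $A_j(g_{w'})$ uses the class of $v'$. If $v'\notin A_j(g_{w'})$, consider the position $l$ and the block given by (I4). We have $v_l=v'_l$. The points $w$ and $w'$ agree on the block, so $g_w$ and $g_{w'}$ impose the same condition at $l$. Hence $v\notin A_j(g_w)$, which is false. This proves the claim.

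The sets $P_j(w')$ are disjoint and do not contain $w'$. So the claim shows that $v\mapsto v'$ maps $S$ bijectively to $R$, and that $R$ is led by $w'$. This contradicts the assumption that $R$ is open.
\end{proof}

\subsection{The vertex set}

Let $B_*\subseteq B$ be a set to be specified shortly. For $x\in B$, let $\sigma(x)$ consist of the following classes:
\begin{itemize}
\item all classes in $U\cup\Pi$, and also $*$ if $x\in B_*$;
\item if $x$ has the name of an active frame $g$, the classes $(\eta(g),i)$ for $i\in[r]$, and also $(\zeta(g),0)$ if all spare digits of $x$ are zero.
\end{itemize}
The vertex set of $\calH$ is the set of points
\[
V=\{(\gamma;\sigma(x),x):x\in B,\ \gamma\in\sigma(x)\}.
\]
None of these points was discarded. The vertices with classes in $U$ are identified with $U\times B$.

The number of special vertices does not depend on $B_*$. It is $o(|B|)$, since there are $O(p^{rc})$ frames and more than $p^d$ names. So $|V|=n$ precisely when $|B_*|$ equals a certain integer $n_*=(\frac14+o(1))|B|$.

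Call a set of $Q$ elements of $B$ that agree outside the label positions a \emph{fibre}. By the Chinese remainder theorem, there are integers $0\le e_i<p_i$ with $\sum_{i=1}^Le_iQ/p_i\equiv n_*\pmod Q$. This sum is less than $LQ<n_*$. For each $i$, take $e_i$ unused fibres, and put in $B_*$ those of their elements whose $i$th label digit is zero. We call that label position \emph{exceptional} for these fibres. Then add whole fibres until $|B_*|=n_*$. There are enough fibres, as $2pL+n_*/Q<|B|/Q$.

From now on, $A_j(g)$, $Z(g)$ and $Y_i(g)$ denote the intersections of these sets with $V$. If $g$ is active, then
\begin{equation}\label{eq:ZY}
|Z(g)|=Q\nu^{r-1},\qquad |Y_i(g)|=Q\nu^{r-1}M.
\end{equation}
Moreover, for each $x\in B$, the side $A_j(g)$ contains exactly one vertex of the form $(\gamma;\sigma(x),x)$. To see this, compare $(\sigma(x),x)$ with the values $a^j_l$. If they first differ at $l\in I(g)$, the class must be $\pi^j_l$, which lies in $\sigma(x)$. If they agree throughout, the class must be $\gamma_j$, and $\gamma_j\in a^j_0=\sigma(x)$. We use this bijection to identify each side of an active frame with $B$.

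\subsection{Friends for open sets}

An open set may be a transversal of many frames, and must receive a friend from only one. The next proposition arranges this. Its proof can be read as a simultaneous protocol in the number-on-the-forehead model of Chandra, Furst and Lipton \cite{CFL}; see \cite{AS} for the link between such protocols and Ruzsa--Szemer\'edi hypergraphs.

Fix an active frame $g$, and write $A_j=A_j(g)$ and $Z=Z(g)$. For a transversal $R$ of the sides, which is open by Proposition~\ref{prop:safe}, write $R_i=R\setminus A_i$.

\begin{prop}\label{prop:select}
There are maps $m_i:\prod_{j\ne i}A_j\to F$ and $t_i:Z\to F$, for $i\in[r]$, with the following properties.
\begin{itemize}
\item[(i)] If one argument of $m_i$ runs through a fibre and the others are fixed, then $m_i$ takes each value exactly once.
\item[(ii)] Each $t_i$ takes each value exactly $\nu^{r-1}$ times.
\item[(iii)] For every transversal $R$, the number of $z\in Z$ with $t_i(z)=m_i(R_i)$ for all $i$ is one if $g(R)=g$, and zero otherwise.
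\end{itemize}
\end{prop}

\begin{proof}
For $S\in\prod_{j\ne i}A_j$, let $J(S)$ be the set of positions in $[k]$ that
\begin{itemize}
\item belong to $I(g)$, or
\item belong to $I(g')$ for a frame $g'$ whose name is the name of a member of $S$, or
\item are exceptional for the fibre of a member of $S$.
\end{itemize}
Then $|J(S)|\le c+(r-1)(c+1)<f$, and $J(S)$ does not depend on the labels of the members of $S$. The \emph{report} of $S$ records
\begin{itemize}
\item the set $J(S)$;
\item for each member, its class, its digit $0$, its name, and its digits in $J(S)$;
\item for each ordered pair of members and each non-label position $l\in[k]$, whether the difference of their digits at $l$ is zero, and which of the sets $D_l(u,u')$ contain it.
\end{itemize}
Under the identification of a side with $B$, changing label digits of a member outside $J(S)$ changes neither its digit $0$ nor its class. So such changes leave the report unaltered. The number of possible reports is $O(p^{(r-1)(d+f)})$, which is less than $p^b-1$.

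Divide the $L=rfb$ label positions into $r$ \emph{zones}, and each zone into $f$ \emph{windows} of size $b$. For each window, fix an injection from reports to the non-zero elements of $F$ supported on that window. Let $s_i(S)\in F$ be the encoding of the report of $S$ in the first window of the $i$th zone that is disjoint from $J(S)$. Then $s_i$ takes $O(p^b)$ values, and $s_i(S)$ determines the report.

For a transversal $R$ whose member in $A_j$ has label $\xi_j$, define, with indices modulo $r$,
\[
\lambda_i=\sum_{j\ne i}\xi_j-(r-1)\xi_{i+1},\qquad m_i(R_i)=\lambda_i+s_i(R_i).
\]
Note that $\lambda_i$ depends only on $R_i$. For $j\ne i$, the coefficient of $\xi_j$ in $\lambda_i$ is $1$ or $2-r$, and so is invertible modulo $Q$.

To prove (i), let $\xi_j$ vary and fix everything else. The window used by $s_i$ is then fixed. The value of $m_i$ determines the digits of $\xi_j$ outside this window. These determine the report, hence $s_i$, and hence the remaining digits of $\xi_j$. So the map $\xi_j\mapsto m_i$ is injective, and therefore bijective.

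Write $m(R)=(m_1(R_1),\dots,m_r(R_r))$. We show next that
\begin{equation}\label{eq:decide}
m(R)\text{ determines whether }g(R)=g.
\end{equation}
Since $\sum_i\lambda_i=0$, the entries of $m(R)$ sum to $\sum_is_i(R_i)$. The summands are supported on different zones, so $m(R)$ determines every $s_i(R_i)$. It therefore determines all $r$ reports and every $\lambda_i$. Putting $\delta_i=\xi_{i+1}-\xi_i$, we have
\[
\lambda_i-\lambda_{i+1}=\delta_i+(r-1)\delta_{i+1}.
\]
Any solution of the corresponding homogeneous system satisfies $\delta_i=(1-r)^r\delta_i$. It is therefore zero, as $(1-r)^r-1$ is a non-zero constant and $p$ is large. Thus $m(R)$ also determines all differences between labels.

Any two members of $R$ lie in a common set $R_i$, because $r\ge3$. So the reports and the label differences determine the positions in (I2) and (I3). The reports determine those in (I4), as they give $g_w$, the class of $v$ and the digits of $v$ in $I(g_w)$. Hence $m(R)$ determines $I(R)$. If $I(R)\ne I(g)$, then $g(R)\ne g$. If $I(R)=I(g)$, then the reports contain the classes and digits that determine $g(R)$. This proves \eqref{eq:decide}.

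Let $\Omega$ be the set of all sums $\sum_im_i(R_i)$, over all transversals $R$. Then $|\Omega|=O(p^{rb})$. Since $(r-1)d+rb<L$, we have $\kappa^{r-1}|\Omega|=o(Q)$. Let $T$ be the array whose rows are the distinct vectors $m(R)$ with $g(R)=g$. Every row has its sum in $\Omega$, so no column contains an element more than
\[
|\Omega|Q^{r-2}\le\frac{Q^{r-1}}{2\kappa^{r-1}}=\frac{\nu^{r-1}}2
\]
times. Extend $T$ by Lemma~\ref{lem:array}, with $\mu=\nu^{r-1}$. By \eqref{eq:ZY}, the rows of the extended array can be indexed by $Z$. Let $(t_1(z),\dots,t_r(z))$ be the row indexed by $z$. Then (ii) holds. No vector $m(R)$ is an added row, since its sum is in $\Omega$. By \eqref{eq:decide}, it is a row of $T$ if and only if $g(R)=g$, which gives (iii).
\end{proof}

All the ingredients of $\calH$ are now available.

\begin{proof}[Proof of Theorem \ref{thm:complete}]
For each active frame $g$ and each $i\in[r]$, put
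\[
X_0=Y_i(g),\qquad X_i=Z(g),\qquad X_j=A_j(g)\quad(j\in[r]\setminus\{i\}).
\]
Let $G_0=F$, let $G_i$ be an abelian group of order $QM$, and let the other groups $G_j$ have order $\nu$. By \eqref{eq:sizes} and \eqref{eq:ZY}, $|X_j|=\prod_{e\ne j}|G_e|$ for every $j$.

Identify each $X_j$ with $\prod_{e\ne j}G_e$. On a side, let the $G_0$-coordinate be the label and let the other coordinates specify the fibre. On $Z(g)$, let the $G_0$-coordinate be $t_i$, as is possible by Proposition~\ref{prop:select}(ii). On $Y_i(g)$ the identification is arbitrary. A transversal $S\cup\{z\}$ of $X_1,\dots,X_r$, with $z\in Z(g)$, is made a hyperedge if and only if $m_i(S)=t_i(z)$. The other hyperedges are given by Lemma~\ref{lem:unit}(i). We call the result the \emph{unit} $(g,i)$. By Proposition~\ref{prop:select}(i), Lemma~\ref{lem:unit} applies to it.

Let $\calH$ be the union of $\calP$ and all units. Every hyperedge of a unit is led, and so contains a special vertex. Hence $\calP$ is induced in $\calH$, and no hyperedge of $\calH$ is open. There are at most $r\kappa$ units, each with $(r+1)\nu^{r-1}|B|^{r-1}$ hyperedges. In total they have $O(p^{k_0}n^{r-1})=O(n^{r-1+k_0/k})$ hyperedges.

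We claim that, whenever $w$ is a friend of $R$ in $\calH$, one of the following holds.
\begin{itemize}
\item[(a)] $R$ is admissible and $w$ is its friend in $\calP$.
\item[(b)] $R$ is led and $w$ is its friend in the one unit of which $R$ is a partial transversal.
\item[(c)] $R$ is open and $w$ is the vertex of $Z(g(R))$ given by Proposition~\ref{prop:select}(iii).
\end{itemize}
Every $r$-subset of $V$ is of exactly one of these three kinds, and in each case the description specifies exactly one vertex, which is a friend of $R$. So the claim proves the theorem.

Let $e_v=(R\setminus\{v\})\cup\{w\}$ for $v\in R$. If $R\cup\{w\}$ contains no special vertex, then all these hyperedges belong to $\calP$, and (a) holds. Otherwise, the colours of its special vertices induce an acyclic subdigraph of $\Gamma$, as there are at most $r+1$ of them. Choose a special vertex $u\in R\cup\{w\}$ whose colour is dominated by none of these colours. By \eqref{eq:dom}, every $e_v$ that contains $u$ is led by $u$. Let $g=g_u$, which is active.

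Suppose first that $u=w$. Any two vertices of $R$ lie in a common hyperedge led by $w$, so $R$ is a transversal of $P_1(w),\dots,P_r(w)$. If $w\in Y_i(g)$, then every $e_v$ belongs to the unit $(g,i)$, and (b) holds. If $w\in Z(g)$, then $R$ is a transversal of the sides of $g$, and $R_i\cup\{w\}$ is a hyperedge of the unit $(g,i)$ for each $i$. Thus $t_i(w)=m_i(R_i)$ for all $i$. Proposition~\ref{prop:select}(iii) gives $g(R)=g$, and (c) holds.

Suppose now that $u\in R$. The $r-1\ge2$ hyperedges $e_v$ with $v\ne u$ are led by $u$ and cover $R\cup\{w\}$. Hence
\[
e_u\subseteq P_1(u)\cup\dots\cup P_r(u).
\]
As $e_u$ is a hyperedge, it is not open. By Proposition~\ref{prop:safe}, it is not contained in the union of the sides of $g$. It follows that $u\in Y_i(g)$ for some $i$, and that $e_u$ meets $Z(g)$. In particular, $e_u$ has a leader. The leader cannot lie in a side of $g$, for then its colour would both dominate and be dominated by $\zeta(g)$. So it lies in $Z(g)$. Since $e_u$ misses $A_i(g)$, it is a hyperedge of the unit $(g,i)$. So are the other $e_v$, as they are led by $u$. Thus $R\cup\{w\}$ is a transversal of the family \eqref{eq:family}, and (b) holds.
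\end{proof}

\section{Dense examples and embeddings}\label{sec:examples}

Gowers and Janzer \cite{GJ} constructed graphs on $n$ vertices with $n^re^{-O(\sqrt{\log n})}$ copies of $K_{r+1}$, no two of which share a $K_r$. Their idea, which extends those of \cite{Beh,RS}, is to prescribe the distances in a dependent configuration of points. A seed requires a version that is defined by differences and in which every $K_r$ extends, so we give a proof.

\begin{lem}\label{lem:sphere}
For every sufficiently large prime $q$, there are sets $D(i,j)=-D(j,i)\subseteq\Z_q$, for distinct $i,j\in\{0,\dots,r\}$, with the following property. Form a graph on $\{0,\dots,r\}\times\Z_q$ by joining $(i,x)$ to $(j,x')$ when $i\ne j$ and $x'-x\in D(i,j)$. Then every $K_r$ lies in exactly one $K_{r+1}$, and there are at least $q^re^{-O(\sqrt{\log q})}$ copies of $K_{r+1}$.
\end{lem}

\begin{proof}
Let $h=\lceil\sqrt{\log q}\,\rceil$, $t=\lfloor q^{1/h}/(20r^2)\rfloor$ and $\rho=r^2t\sqrt h$. Consider the $t^{h(r-1)}$ tuples $(y_0,\dots,y_r)$ of points of $\Z^h$ such that $y_0=0$, $y_1,\dots,y_{r-1}\in\{0,r,\dots,r(t-1)\}^h$ and
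\begin{equation}\label{eq:affine}
y_1+\dots+y_r=ry_0.
\end{equation}
All squared distances in such a tuple are integers of size at most $\rho^2$. So there are numbers $\rho_{ij}$ such that at least
\[
t^{h(r-1)}(\rho^2+1)^{-\binom{r+1}2}=q^{r-1}e^{-O(\sqrt{\log q})}
\]
of the tuples satisfy $\|y_i-y_j\|=\rho_{ij}$ for all $i\ne j$. Call these tuples \emph{models}. Let $\Delta_{ij}$ be the set of vectors of length $\rho_{ij}$ that lie in $\Z^h$ if $0\in\{i,j\}$, and in $r\Z^h$ otherwise.

A ball of radius $a\sqrt h$ in $\mathbb R^h$ has volume at most $(a\sqrt{2\pi e})^h$. Hence the number of integer vectors of length at most $3\rho$ is at most $(4r^2t\sqrt{2\pi e})^h\le q$. Also $3\rho<q$. A uniformly random homomorphism $\phi:\Z^h\to\Z_q$ therefore vanishes on each non-zero such vector with probability $1/q$, and we may fix one that vanishes on none. Put $D(i,j)=\phi(\Delta_{ij})$.

Given a clique with vertices $(i,x_i)$, lift each difference $x_j-x_i$ to a vector in $\Delta_{ij}$. By the choice of $\phi$, the lifts are unique and sum to zero around every triangle. Thus $x_i=x+\phi(y_i)$ for some $x\in\Z_q$ and some points $y_i\in\Z^h$ with $y_j-y_i\in\Delta_{ij}$. These points are the images of the corresponding points of a model under an isometry of $\mathbb R^h$.

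Isometries preserve \eqref{eq:affine}. So every $K_{r+1}$ satisfies $x_1+\dots+x_r=rx_0$, and each $K_r$ has at most one extension. For existence, apply the isometry to the remaining point of the model. Its image is at the required distances from the other $r$ points, and is given by \eqref{eq:affine}. If the missing point is $y_0$, it is integral, since $y_1,\dots,y_r$ are congruent modulo $r$. If it is $y_i$ with $i\ge1$, then it is integral, and $y_i\equiv-(r-1)y_j\equiv y_j\pmod r$ for $j\notin\{0,i\}$. In either case the clique extends.

Finally, each model and each $x\in\Z_q$ give a copy of $K_{r+1}$, and these copies are distinct by the choice of $\phi$.
\end{proof}

\begin{prop}\label{prop:seed}
Let $U=\{0\}\cup([r]\times\Z_2)$, and fix $k\ge k_0$ and $0\le k'\le k$. For all large $p$ there is an integer $N$ with
\[
p^{k+(r-1)k'}e^{-O(\sqrt{\log p})}\le N=O\bigl(p^{k+(r-1)k'}\bigr)
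\]
such that there are $2^N$ different seeds on $U\times B(p,k)$, each with $(r+1)2^{r-1}N$ hyperedges.
\end{prop}

\begin{proof}
For $l\le k'$, let the sets $D_l(i,j)$ be given by Lemma~\ref{lem:sphere} with $q=q_l$. For $l>k'$, let them be $\{0\}$. Form a graph $G$ on $\{0,\dots,r\}\times B$ by joining $(i,x)$ to $(j,x')$ when $i\ne j$ and $x'_l-x_l\in D_l(i,j)$ for all $l$. Treating each position separately, we see that every $K_r$ in $G$ lies in exactly one $K_{r+1}$. The number $N$ of copies of $K_{r+1}$ is a product of one factor for each $l$. This factor is $q_l$ if $l>k'$, and lies between $q_l^re^{-O(\sqrt{\log q_l})}$ and $q_l^r$ otherwise. So $N$ satisfies the stated bounds.

Project $U\times B$ to $V(G)$ by forgetting the $\Z_2$-entry, which we call the \emph{bit} of a vertex. Take the admissible sets to be the $r$-sets that project onto a $K_r$; this is a condition of the required form. Assign an element $\theta(K)\in\Z_2$ to each copy $K$ of $K_{r+1}$. An admissible set that projects into $K$ is made a hyperedge if it meets $\{0\}\times B$, or if it does not and its bits sum to $\theta(K)$.

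If $w$ is a friend of $R$, then $R\cup\{w\}$ projects onto a $K_{r+1}$, so $R$ is admissible and the projection of $w$ is determined. Conversely, let $R$ be admissible and project into $K$. If $R$ misses $\{0\}\times B$, then the remaining vertex of $K$ has one preimage, which is a friend of $R$. Otherwise it has two preimages, and exactly one has the bit needed to be a friend. So the hypergraph is a seed. It has $(r+1)2^{r-1}$ hyperedges for each $K$, and different choices of $\theta$ give different seeds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Apply Theorem~\ref{thm:complete} to the seeds of Proposition~\ref{prop:seed}, with $k=k'=k_0$. Since $p^k=\Theta(n)$, we have $N\ge n^re^{-O(\sqrt{\log n})}$, with constants depending only on $r$. Each completion has $n$ vertices and at least $N$ hyperedges. Number the vertices of each completion by $[n]$, always using the same numbering on $U\times B$. The seeds are induced, so the $2^N$ resulting hypergraphs are different, and they fall into at least $2^N/n!\ge2^{N/2}$ isomorphism classes.
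\end{proof}

For Theorem~\ref{thm:embed}, we also need a seed that contains a given hypergraph.

\begin{lem}\label{lem:extend}
Every partial friendship $r$-hypergraph $\calF$ is an induced subhypergraph of a partial friendship $r$-hypergraph $\calF^+$ in which every hyperedge has a friend.
\end{lem}

\begin{proof}
For each hyperedge $e$ without a friend, add a new vertex $y_e$ and all $r$-subsets of $e\cup\{y_e\}$. Suppose that $w$ is now a friend of $R$ and that $y_e\in R\cup\{w\}$. At least two of the hyperedges $(R\setminus\{v\})\cup\{w\}$ contain $y_e$, so $R\cup\{w\}=e\cup\{y_e\}$. Thus only the $r$-subsets of the sets $e\cup\{y_e\}$ gain a friend. Each of them gains one, and had none before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Three hyperedges through a common $(r-1)$-set form a partial friendship $r$-hypergraph. Add two vertex-disjoint copies of it to $\calF$. In a universal hypergraph, every $(r-1)$-set avoiding the added vertex $u$ lies in exactly two hyperedges. So no friendship $r$-hypergraph containing the enlarged $\calF$ is universal.

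Fix $k\ge k_0$ and let $\calF^+$ be as in Lemma~\ref{lem:extend}. The disjoint union of $|B|$ copies of $\calF^+$ is a seed on $V(\calF^+)\times B$: take every $D_l(u,u')$ to be $\{0\}$, and let $\calR$ consist of the $r$-sets that have a friend in $\calF^+$. Let $\calP$ be the disjoint union of this seed and a seed from Proposition~\ref{prop:seed} with $k'=\lfloor(\alpha-1)k/(r-1)\rfloor$. An $r$-set and its friend always lie in one connected component, so $\calP$ is again a seed.

By Theorem~\ref{thm:complete}, for all large $n$ we obtain a friendship $r$-hypergraph $\calH$ on $n$ vertices that contains $\calF$ as an induced subhypergraph and satisfies
\[
|E(\calH)|=n^{1+(r-1)k'/k+o(1)}+O\bigl(n^{r-1+k_0/k}\bigr).
\]
As $\alpha\ge r-1$, this lies between $n^{\alpha-r/k}$ and $n^{\alpha+2k_0/k}$ once $n$ is large in terms of $k$ and $\calF$. The theorem follows on letting $k$ tend to infinity sufficiently slowly with $n$.
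\end{proof}

\section{Open questions}\label{sec:open}

The gap between Theorem~\ref{thm:dense} and the upper bound in \eqref{eq:known} is of the kind familiar from the Ruzsa--Szemer\'edi problem. The upper bound uses only that each hyperedge has a unique friend, so it may be possible to do better here.

\begin{ques}
Is there an $\varepsilon>0$ such that every friendship $3$-hypergraph on $n$ vertices has $O(n^3/(\log n)^{\varepsilon})$ hyperedges?
\end{ques}

At the other extreme, Theorem~\ref{thm:embed} determines the least size of a non-universal example only up to a factor $n^{o(1)}$.

\begin{ques}
For a given $r\ge3$, are there infinitely many non-universal friendship $r$-hypergraphs with $O(n^{r-1})$ hyperedges?
\end{ques}

Finally, our construction does not settle the conjecture of Li, van Rees, Seo and Singhi \cite{LRSS} that $K_4^3$ is the only friendship $3$-hypergraph in which all pairs of vertices lie in equally many hyperedges.

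\end{document}
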